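\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{S^*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Short Proof for Submodular Knapsacks of Unknown Capacity]
{A Short Proof for Submodular Maximization with Bounded Curvature under an Unknown Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Klimm and Knaack on packing a knapsack of unknown capacity with a monotone submodular objective of curvature~$c$. The theorem provides a deterministic policy whose robustness factor ranges from $1/2$ at $c=0$ to $\approx 0.358$ at $c=1$. We obtain the same factor for every $c$, again in polynomial time.

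The proof has two ingredients. First, after the marginal values of the greedy items are rescaled, they can be summed as in the additive knapsack problem, and the factor is read off from one integral. Second, the resulting bound remains true when the greedy order contains items that are too large for the knapsack. A policy can therefore be analyzed on the order that it actually uses.
\end{abstract}

\maketitle

\section{Introduction}

We consider the submodular knapsack problem
\begin{equation}\label{eq:problem}
  \max \bigl\{ f(S) \bigm| S \subseteq N,\ s(S) \leq B \bigr\}.
\end{equation}
Here $N$ consists of $n$ items with sizes $s(i)>0$, the total size of a set $S$ is $s(S)$, and the objective $f\colon 2^N\to\mathbb{R}_{\geq 0}$ is normalized, monotone, and submodular. Wolsey~\cite{Wolsey} proved that a greedy algorithm approximates \eqref{eq:problem} within a factor of $\approx 0.358$. Greedy algorithms do better when $f$ is close to additive. The standard measure for this is the \emph{curvature} $c\in[0,1]$ of Conforti and Cornu\'ejols~\cite{CC}, which vanishes exactly for additive functions.

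When the capacity $B>0$ is unknown, the items are tried one after another, each at most once. An item that fits stays in the knapsack for good, and an item that does not fit is set aside. A \emph{policy} selects the next item from the outcomes of the earlier attempts. It is \emph{$\alpha$-optimal}, or has \emph{robustness factor} at least $\alpha$, if for every $B$ it packs at least $\alpha$ times the optimal value of \eqref{eq:problem}. Klimm and Knaack~\cite[Theorem~4.5]{KK} construct, in polynomial time, a deterministic policy that is $\alpha$-optimal for the number $\alpha$ determined by
\begin{equation}\label{eq:alpha}
  \alpha=\frac{1-e^{-cx}}{c}=\frac{1-x}{1+c(1-x)}, \qquad x\in[0,1].
\end{equation}
For $c=0$, the first fraction is read as $x$. On $[0,1]$ the first fraction increases strictly from $0$ and the second decreases strictly to $0$, so $x$ is unique and $0<\alpha<1$.

\subsection{Our Results and Techniques}

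We give a short, self-contained proof of this theorem for all $c\in[0,1]$; see Theorem~\ref{thm:main}. The original proof consists of a bound for the greedy order and an analysis of the policy, and we simplify both.

The difficulty in the first part is that the greedy solution may overlap the optimum. Klimm and Knaack account for the overlap by doubly indexed correction terms, carry these through an induction, and then solve a min-max problem in two variables with the implicit function theorem. In Section~\ref{sec:known}, we normalize the optimum to $1$ and divide the marginal value of each greedy item by $1-cf(G)$, where $G$ is the set of its predecessors. The curvature then disappears from the greedy inequality, and a one-line estimate shows that the rescaled values sum to at least~$1$. Comparing this sum with $\int \mathrm{d}t/(1-ct)$ gives~\eqref{eq:alpha}.

In the second part, Klimm and Knaack compare their policy with an algorithm, \textsc{AGreedy}, that knows $B$ and deletes all items larger than $B$. This requires structural lemmas on how the greedy order changes with the capacity, as well as a routine that repairs the order during the packing. In Section~\ref{sec:robust}, we use instead that the greedy bound holds for \emph{every} ground set containing an optimal solution. Only one greedy order then has to be examined. The lemmas and the repair routine are no longer needed, and neither is the assumption of~\cite{KK} that there are no ties.

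Several ingredients are taken from earlier work. Balancing the greedy prefix against the first rejected item is due to Wolsey~\cite{Wolsey}. The quantities $\delta_j$ below, and all but the last step of the chain in Lemma~\ref{lem:step}, appear in~\cite[Lemma~3.2]{KK} and its proof; for unit sizes, that inequality goes back to~\cite{CC}. The list in Definition~\ref{def:pivot} is the starting policy of~\cite{KK}, which builds on the swap items of Disser et al.~\cite{DKMS}. Our contributions are the rescaling argument and the direct analysis of this list.

Klimm and Knaack also show that their analysis of \textsc{AGreedy} is tight, which we do not revisit. Their comparison with \textsc{AGreedy} on each instance is not needed for the main theorem, but Appendix~\ref{app} recovers it for a variant of our policy.

\subsection{Further Related Work}

For additive objectives, Disser et al.~\cite{DKMS} prove that the best possible robustness factor is $1/2$. Kawase et al.~\cite{KSF} obtain a deterministic policy with factor $2(1-1/e)/21$ for submodular objectives. M\"unch et al.~\cite{MRV} give a non-adaptive order that is at least as good as Wolsey's algorithm whenever every item fits into the empty knapsack, and they derive an adaptive algorithm as well. Their main guarantee is again relative to a greedy algorithm that knows $B$. (Our account of that preprint rests on its abstract.)

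The overlap with the optimum is already an issue under a cardinality constraint. Laitila and Moilanen~\cite{LM} give guarantees in terms of its size, and Bian et al.~\cite{BBKT} handle it by comparing linear programs indexed by the positions of the shared items. Chen and Kuhnle~\cite{CK} extend curvature to non-monotone functions. Their short recurrence needs a curvature parameter of at least~$1$, and they refer to~\cite{CC} for smaller values.

\section{Preliminaries}

\subsection{Submodular Functions and Curvature}

We write $f(i)=f(\{i\})$ and $f(i\mid S)=f(S\cup\{i\})-f(S)$. Our assumptions on $f$ say that $f(\emptyset)=0$ and that $f(i\mid S)\geq f(i\mid T)\geq 0$ whenever $S\subseteq T$ and $i\notin T$. Items with $f(i)=0$ never add value, so we assume that there are none. The curvature of $f$ is
\[
  c=1-\min_{i\in N}\frac{f(i\mid N\setminus\{i\})}{f(i)}.
\]
For all $S,T\subseteq N$, we have
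\begin{equation}\label{eq:basic}
  (1-c)\sum_{i\in T\setminus S} f(i)\;\leq\; f(S\cup T)-f(S)\;\leq\;\sum_{i\in T\setminus S} f(i\mid S).
\end{equation}
Indeed, if the items of $T\setminus S$ are added to $S$ one at a time, then item $i$ contributes at most $f(i\mid S)$ and at least $f(i\mid N\setminus\{i\})\geq(1-c)f(i)$.

\subsection{Greedy Orders}

The \emph{greedy order} $i_1,\dots,i_{|U|}$ of a set $U\subseteq N$ and its prefixes $G_j=\{i_1,\dots,i_j\}$ are defined as follows. Starting from $G_0=\emptyset$, let $i_{j+1}$ maximize $f(i\mid G_j)/s(i)$ over $i\in U\setminus G_j$, with ties broken by a fixed order of $N$. The capacity plays no role in this definition. We denote the marginal values by
\[
  v(i_{j+1})=f(i_{j+1}\mid G_j)
\]
and extend $v$ additively to subsets of $U$. Thus $0\leq v(i)\leq f(i)$ and $v(G_j)=f(G_j)$. If $s(U)>B$, then $k\geq 0$ always denotes the index with
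\[
  s(G_k)\leq B<s(G_{k+1}).
\]

\section{The Greedy Order for a Known Capacity}
\label{sec:known}

In this section, we fix a capacity $B$, an optimal solution $\OPT\neq\emptyset$, and the greedy order of a set $U$ with $\OPT\subseteq U\subseteq N$ and $s(U)>B$. The set $U$ may contain items larger than~$B$. We scale $f$ so that $f(\OPT)=1$.

For the next two lemmas, suppose that $f(G_k)<1$. For $j\in\{0,\dots,k\}$, let
\[
  w(i_{j+1})=\frac{v(i_{j+1})}{1-cf(G_j)},\qquad
  A_j=\OPT\cap G_j,\qquad
  \delta_j=\frac{1-v(A_j)}{B-s(A_j)}.
\]
We extend $w$ additively and note that $w\geq v$. Since $f(G_j)<1$, we have $v(A_j)<1$ and $A_j\neq\OPT$. Hence $s(A_j)<B$ and $\delta_j>0$. We first bound the rescaled value of a single item.

\begin{lemma}\label{lem:step}
Every $j\in\{0,\dots,k\}$ satisfies $w(i_{j+1})\geq\delta_j\, s(i_{j+1})$.
\end{lemma}

\begin{proof}
The items of $\OPT\setminus G_j$ have total size at most $B-s(A_j)$, and each of them was a candidate for $i_{j+1}$. This gives the first inequality in
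\begin{align*}
  \bigl(B-s(A_j)\bigr)\frac{v(i_{j+1})}{s(i_{j+1})}
  &\geq \sum_{i\in\OPT\setminus G_j} f(i\mid G_j)\\
  &\geq f(\OPT\cup G_j)-f(G_j) &&\text{by \eqref{eq:basic}}\\
  &\geq 1+(1-c)\,v(G_j\setminus A_j)-f(G_j) &&\text{by \eqref{eq:basic} and } f(i)\geq v(i)\\
  &= 1-cf(G_j)-(1-c)\,v(A_j) &&\text{as } v(G_j)=f(G_j)\\
  &\geq \bigl(1-cf(G_j)\bigr)\bigl(1-v(A_j)\bigr) &&\text{as } 1-c\leq 1-cf(G_j).
\end{align*}
Rearranging proves the claim.
\end{proof}

To sum these bounds, it suffices to keep the smallest $\delta_j$.

\begin{lemma}\label{lem:sum}
The rescaled values satisfy $w(G_{k+1})\geq 1$.
\end{lemma}

\begin{proof}
Choose $m\in\{0,\dots,k\}$ with $\delta_m$ minimal. We use $w\geq v$ for the items of $A_m$ and Lemma~\ref{lem:step} for all other items of $G_{k+1}$, and obtain
\[
  w(G_{k+1})\geq v(A_m)+\delta_m\bigl(s(G_{k+1})-s(A_m)\bigr)
  \geq v(A_m)+\delta_m\bigl(B-s(A_m)\bigr)=1. \qedhere
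\]
\end{proof}

The greedy bound now follows by viewing $w(G_k)$ as a Riemann sum.

\begin{theorem}\label{thm:greedy}
For every $U\subseteq N$ with $\OPT\subseteq U$ and $s(U)>B$, the greedy order of $U$ satisfies
\[
  \max\{f(G_k),\,v(i_{k+1})\}\geq\alpha f(\OPT).
\]
\end{theorem}

\begin{proof}
Suppose that $f(G_k)<\alpha$ and $v(i_{k+1})<\alpha$. As $\alpha<1$, Lemma~\ref{lem:sum} applies. The function $1/(1-ct)$ is positive and non-decreasing on $[0,\alpha]$, so
\[
  1\leq w(G_{k+1})
  =\sum_{j=0}^{k-1}\frac{f(G_{j+1})-f(G_j)}{1-cf(G_j)}+\frac{v(i_{k+1})}{1-cf(G_k)}
  <\int_0^\alpha\frac{\mathrm{d}t}{1-ct}+\frac{\alpha}{1-c\alpha}.
\]
By the first expression for $\alpha$ in \eqref{eq:alpha}, the integral equals $x$. By the second, $\alpha/(1-c\alpha)=1-x$. The right-hand side is therefore $1$, a contradiction.
\end{proof}

\section{Packing with an Unknown Capacity}
\label{sec:robust}

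It remains to secure the maximum in Theorem~\ref{thm:greedy} without knowing $k$. For this, a single item is moved to the front of the greedy order.

\subsection{Pivot Items}

\begin{definition}\label{def:pivot}
Let $U\subseteq N$ be nonempty. The \emph{pivot} of $U$ is the last item $i_p$ of its greedy order with $v(i_p)>f(G_{p-1})$. The \emph{list} of $U$ is
\[
  L(U)=(i_p,\;i_1,\dots,i_{p-1},\;i_{p+1},\dots,i_{|U|}).
\]
\end{definition}

The pivot exists because $v(i_1)>0=f(G_0)$.

\begin{lemma}\label{lem:pivot}
Let $s(i_p)\leq B<s(U)$. Starting from the empty knapsack and trying the items in the order $L(U)$ packs a value of at least $\max\{f(G_k),v(i_{k+1})\}$.
\end{lemma}

\begin{proof}
If $p\leq k$, then the first $k$ entries of $L(U)$ form $G_k$, so all of $G_k$ is packed. This suffices, since $v(i_{k+1})\leq f(G_k)$ by the maximality of $p$.

If $p\geq k+1$, we use only that $i_p$ is packed, which yields a value of at least $f(i_p)\geq v(i_p)$. For $p=k+1$, we have $v(i_p)=v(i_{k+1})>f(G_k)$. For $p>k+1$, we have $v(i_p)>f(G_{p-1})\geq f(G_k)+v(i_{k+1})$.
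\end{proof}

\subsection{The Policy}

Algorithm~\ref{alg:policy} deletes pivots until one of them fits and then follows the current list.

\begin{algorithm}[H]
\caption{Packing without knowing the capacity}
\label{alg:policy}
\begin{algorithmic}[1]
  \State $U\gets N$
  \While{$U\neq\emptyset$}
    \State compute $L(U)$ and try its first item $i_p$
    \If{$i_p$ fits}
      \State try the other items of $L(U)$ in order and \textbf{stop}
    \EndIf
    \State $U\gets U\setminus\{i_p\}$
  \EndWhile
\end{algorithmic}
\end{algorithm}

Combining Lemma~\ref{lem:pivot} with Theorem~\ref{thm:greedy} proves the theorem of Klimm and Knaack.

\begin{theorem}\label{thm:main}
Let $f$ be normalized, monotone, and submodular with curvature $c\in[0,1]$. Then Algorithm~\ref{alg:policy} is a deterministic $\alpha$-optimal policy, where $\alpha$ is given by~\eqref{eq:alpha}. It can be computed in polynomial time with $O(n^3)$ evaluations of $f$.
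\end{theorem}

\begin{proof}
No item is tried twice, so the algorithm is a policy. It is described by at most $n$ lists that do not depend on $B$, and each list takes $O(n^2)$ evaluations of $f$.

Fix $B$ and an optimal solution $\OPT$, which we may assume to be nonempty. An item leaves $U$ only if it does not fit into the empty knapsack. Hence $\OPT\subseteq U$ holds throughout, and some pivot eventually fits. Consider $U$ at that time. If $s(U)\leq B$, then all of $U$ is packed, including $\OPT$. Otherwise, Lemma~\ref{lem:pivot} and Theorem~\ref{thm:greedy} show that the packed value is at least $\max\{f(G_k),v(i_{k+1})\}\geq\alpha f(\OPT)$.
\end{proof}

\appendix

\section{Comparison with AGreedy}
\label{app}

This appendix is not used above. Let $N_B=\{i\in N\mid s(i)\leq B\}$, let $H$ be the longest prefix of the greedy order of $N_B$ with $s(H)\leq B$, and let $u$ be the next item in that order. The algorithm \textsc{AGreedy} of~\cite{KK} returns $\{u\}$ if $u$ exists and $f(u\mid H)>f(H)$, and it returns $H$ otherwise. It is optimal if $s(N_B)\leq B$, and Theorem~\ref{thm:greedy} with $U=N_B$ shows that it is an $\alpha$-approximation in all other cases. This is~\cite[Theorem~3.6]{KK}.

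To obtain the guarantee of~\cite[Theorem~4.4]{KK} as well, modify Algorithm~\ref{alg:policy} as follows. Once all of $G_p$ is packed, always try the untried item of $U$ that maximizes $f(i\mid S)/s(i)$, where $S$ is the current packing and ties are broken as before.

\begin{proposition}
For every $B$, the modified policy packs at least the value of \textsc{AGreedy}.
\end{proposition}

\begin{proof}
We may assume $N_B\neq\emptyset$. Consider the set $U\supseteq N_B$ whose pivot $i_p$ fits. By submodularity, the ratios $v(i_j)/s(i_j)$ are non-increasing, so $v(i_p)>v(G_{p-1})$ implies $s(G_{p-1})<s(i_p)\leq B$. Hence the greedy order of $N_B$ also starts with $i_1,\dots,i_p$. If $s(G_p)>B$, then \textsc{AGreedy} returns the packed item $i_p$.

Otherwise $G_p\subseteq H$, and the policy packs all of $H$, because attempts outside $N_B$ leave the packing unchanged. We show that \textsc{AGreedy} returns $H$, which is clear unless $u$ exists. Let $m\in\{p,\dots,|H|\}$ be maximal such that the two greedy orders agree in their first $m$ items. Then $i_{m+1}=u$ or $i_{m+1}\notin N_B$, and in both cases $s(u)\leq s(i_{m+1})$. The greedy choice of $i_{m+1}$ and the maximality of $p$ now give
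\[
  f(u\mid H)\leq f(u\mid G_m)\leq v(i_{m+1})\leq f(G_m)\leq f(H). \qedhere
\]
\end{proof}

\end{document}
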